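\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Var}{\mathsf V}
\newcommand{\DD}{\mathcal D}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\bS}{\mathbb S}
\newcommand{\bC}{\mathbb C}
\newcommand{\bI}{\mathbb I}
\newcommand{\bJ}{\mathbb J}
\newcommand{\CI}{\textup{\textsc{Check-Id}}}
\newcommand{\CSP}{\operatorname{CSP}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\PP}{\mathsf P}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\coNP}{\mathsf{coNP}}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\title[Identity checking in finite inverse semigroups]
{Complexity of identity checking in finite inverse semigroups}
\author{Claude}
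\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that identity checking in a finite inverse semigroup with
nilpotent subgroups is in $\PP$ or is $\coNP$-complete. The tractable
varieties are generated by monoids that lift partial translations of
abelian groups, possibly together with the five-element Brandt
semigroup. The hardness theorem holds with no restriction on subgroups.
Under the AND-weakness conjecture, every remaining case with solvable
subgroups is decidable in quasipolynomial time.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

An \emph{inverse semigroup} is a semigroup in which every element $s$
has a unique element $s^{-1}$ with $ss^{-1}s=s$ and
$s^{-1}ss^{-1}=s^{-1}$. Up to isomorphism, these are the semigroups of
partial bijections that are closed under inversion. Partial bijections
will act on the right. Varieties are taken in the signature
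$\{\cdot,{}^{-1}\}$, and $\Var(\mathcal K)$ is the least variety
containing a class $\mathcal K$. A \emph{divisor} is a homomorphic
image of an inverse subsemigroup.

The \emph{identity checking problem} $\CI(S)$ of a fixed finite
semigroup $S$ asks whether two given words take the same value under
every assignment into $S$. It belongs to $\coNP$. Sapir
proposed determining its complexity in~\cite[Problem~2.4]{KS}. The
problem is in $\PP$ for nilpotent groups~\cite{GR,BL} and for some
other solvable groups~\cite{FH}, and it is $\coNP$-complete for
nonsolvable groups~\cite{HLMS}. Hard semigroups were constructed by
Kisielewicz~\cite{Kis} and by Jackson and McKenzie~\cite{JM}. Complete
answers are known for particular families, including combinatorial
$0$-simple semigroups~\cite{SS} and full transformation
monoids~\cite{AVG,Kl12}. The general classification is open, even for
solvable groups; see Kitov and Volkov~\cite[Section~1]{KV}.

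Two sources of hardness are known among inverse semigroups. Almeida,
Volkov and Goldberg~\cite{AVG} proved that $\CI(S)$ is
$\coNP$-complete whenever the finite semigroup $S$ has a nonsolvable
subgroup. The second source involves no groups. Let $B_2$ be the
Brandt semigroup of the five partial bijections of $\{1,2\}$ of rank
at most one, and let $B_2^1$ be obtained by adjoining an identity.
Seif~\cite{Seif} and Kl\'ima~\cite{Kl09} proved that $\CI(B_2^1)$ is
$\coNP$-complete.

Other computational problems have been classified for inverse
semigroups. Systems of equations were treated by Kl\'ima, Tesson and
Th\'erien~\cite{KTT}. Fleischer, Stober, Thumm and
Wei\ss~\cite{FSTW} showed that the presence of $B_2^1$ governs the
complexity of membership and conjugacy in the partial bijection model.
Identity checking behaves differently, since a tractable monoid can
have a hard submonoid~\cite{Kl09}. It therefore cannot be classified
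by a list of forbidden divisors. We solve Sapir's problem for inverse
semigroups with nilpotent subgroups, and prove the hardness half of
the classification for all finite inverse semigroups.

Let $\pi$ map a finite set $\Omega$ onto an abelian group $A$. An
inverse monoid $M$ of partial bijections of $\Omega$ is \emph{affine}
over $\pi$ if the following conditions hold.
\begin{enumerate}[({A}1)]
\item For every nonempty $s\in M$ there are a coset $C(s)$ of a
subgroup of $A$ and an element $\tau(s)\in A$ such that
\[
 \dom s=\pi^{-1}(C(s)),\qquad
 \pi(\omega s)=\pi(\omega)+\tau(s)\quad(\omega\in\dom s).
\]
\item Every element of $A$ equals $\tau(h)$ for some permutation
$h\in M$ of $\Omega$.
\end{enumerate}
We call $\tau(s)$ the \emph{translation} of $s$. Any isomorphic copy
of such a monoid is also called affine. Taking $A=0$ shows that finite
groups are affine. Another example is the monoid $K_m$ consisting of
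the translations of $\ZZ_m$ and all its partial bijections of rank at
most one. Thus $K_1$ is the two-element semilattice, whereas $K_m$
contains a copy of $B_2^1$ for $m\ge2$.

Let $\DD(S)$ consist of those divisors of $S$ that are affine or
isomorphic to $B_2$. We say that $S$ is \emph{of affine type} if
$S\in\Var(\DD(S))$. This property is decidable; see
Proposition~\ref{prop:decidable}. The last part of our theorem refers
to the AND-weakness conjecture of Barrington, Straubing and
Th\'erien~\cite{BST}, which is stated in Section~\ref{sec:programs}.

\begin{theorem}\label{thm:main}
Let $S$ be a finite inverse semigroup.
\begin{enumerate}[$(1)$]
\item If $S$ is not of affine type, then $\CI(S)$ is
$\coNP$-complete.
\item If $S$ is of affine type and its subgroups are nilpotent, then
$\CI(S)$ is in $\PP$.
\item If $S$ is of affine type, its subgroups are solvable, and the
AND-weakness conjecture holds, then $\CI(S)$ is decidable in
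quasipolynomial time.
\end{enumerate}
The same conclusions hold when inverses are allowed in the input
identities.
\end{theorem}

\begin{corollary}\label{cor:conditional}
Assume the AND-weakness conjecture, and assume that some problem in
$\NP$ has no quasipolynomial algorithm. For a finite inverse semigroup
$S$, the problem $\CI(S)$ is $\coNP$-complete if and only if $S$ has a
nonsolvable subgroup or is not of affine type.
\end{corollary}

\begin{proof}
Either condition gives hardness, by~\cite{AVG} and
Theorem~\ref{thm:main}(1). If neither holds, part~(3) gives a
quasipolynomial algorithm, which a $\coNP$-complete problem cannot
have under the second assumption.
\end{proof}

Parts~(1) and~(2) are unconditional. For instance, they extend the
theorem of Seif and Kl\'ima from $B_2^1$ to every finite inverse monoid
with trivial subgroups that is not a semilattice
(Corollary~\ref{cor:combinatorial}). We do not determine which
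semigroups in part~(3) admit polynomial algorithms. That question
contains the open problem for solvable groups.

To prove hardness, we start from an identity that fails in $S$ and
attach a finite relational structure to each counterexample. For a
suitable counterexample, the constraint satisfaction problem of this
structure reduces to the complement of $\CI(S)$. If that constraint
problem is not $\NP$-complete, the theorem of Barto and
Kozik~\cite{BK} supplies a cyclic polymorphism of large arity. We
change its arguments one at a time, and finiteness forces the resulting
partial bijections to be commuting permutations. This transfers the
counterexample to a member of $\DD(S)$. Polymorphisms were applied to
systems of equations in~\cite{KTT,LZ}, and cyclic polymorphisms of
large arity were used by Barto~\cite{Barto} to prove hardness for a
whole family of finite structures. The algorithms combine linear
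algebra with the search for solutions of small weight used for groups
in~\cite{GR,BMMTT}.

Section~\ref{sec:prelim} collects the background.
Section~\ref{sec:csp} gives the reduction from constraint satisfaction,
and Section~\ref{sec:cyclic} derives the affine structure from a cyclic
polymorphism. The algorithms are in Section~\ref{sec:affine}. These
results are combined in Section~\ref{sec:proof}.
Section~\ref{sec:further} lists the tractable varieties explicitly
when the subgroups are trivial or abelian.

\section{Preliminaries}\label{sec:prelim}

Our references are Petrich~\cite{Petrich} for inverse semigroups and
Burris and Sankappanavar~\cite{BS} for varieties. Throughout, $S$ is a
fixed finite inverse semigroup and $E(S)$ is its semilattice of
idempotents. From now on a \emph{word} is a nonempty product of letters
and their formal inverses. The next lemma shows that this convention
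does not affect the complexity of $\CI(S)$.

\begin{lemma}\label{lem:signature}
Any identity can be converted in polynomial time into an identity
without inverses which holds in $S$ exactly when the original one does.
\end{lemma}

\begin{proof}
Choose $k\ge1$ such that $s^k$ is idempotent for all $s\in S$. For each
letter $x$ take a new letter $\bar x$, and replace $x$ and $x^{-1}$ by
\[
 x^+=(x\bar x)^kx,\qquad x^-=\bar x(x\bar x)^{2k-1}.
\]
In $S$ we have $x^+x^-=(x\bar x)^k$, and hence $x^+x^-x^+=x^+$ and
$x^-x^+x^-=x^-$. So the value of $x^-$ is always the inverse of the
value of $x^+$. The assignment $x\mapsto s$, $\bar x\mapsto s^{-1}$
gives $x^+$ any prescribed value $s$.
\end{proof}

We also use the standard fact that a group which divides a finite
semigroup is a homomorphic image of one of its subgroups.

\subsection{Actions and inequalities}

There are two standard actions of $S$ by partial bijections. For
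$e\in E(S)$ and $a,s\in S$, put
\begin{align*}
 e\cdot s&=s^{-1}es, &&\text{defined when }e\le ss^{-1},\\
 a*s&=as, &&\text{defined when }a^{-1}a\le ss^{-1}.
\end{align*}
These are the Munn and Wagner--Preston representations. Both are
homomorphisms of inverse semigroups. If $\pi(a)=a^{-1}a$, then $a*s$ is
defined exactly when $\pi(a)\cdot s$ is, and in that case
\begin{equation}\label{eq:projection}
 \pi(a*s)=\pi(a)\cdot s.
\end{equation}
Let $O(e)$ be the orbit of $e$ under the first action. If $e\cdot s$ is
defined, then $s$ maps the idempotents below $e$ bijectively onto those
below $e\cdot s$. By finiteness,
\begin{equation}\label{eq:stable}
 e\cdot s\le e\quad\Longrightarrow\quad e\cdot s=e.
\end{equation}

The \emph{inequality} $v\le u$ stands for the identity
$v\approx vv^{-1}u$. For partial bijections, it says that $v$ is a
restriction of $u$. Every identity is equivalent to a pair of
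inequalities. A \emph{counterexample} to $v\le u$ is a pair
$(\varphi,e)$, where $\varphi$ assigns elements of $S$ to the letters
of $u$ and $v$, and $e\in E(S)$ satisfies
\[
 e\le\varphi(vv^{-1}),\qquad e\varphi(v)\ne e\varphi(u).
\]
A counterexample exists if and only if the inequality fails in $S$.

\subsection{Identities of \texorpdfstring{$B_2$}{B2}}

For a word $v$, take one directed edge for each letter of $v$, with all
endpoints distinct. Make only those identifications of endpoints that
are needed for $v$ to label a path, where $x^{-1}$ traverses the edge
$x$ backwards. Call the resulting graph $\Gamma(v)$. The following
criterion is well known.

\begin{lemma}\label{lem:brandt}
The inequality $v\le u$ holds in $B_2$ if and only if $u$ labels a path
in $\Gamma(v)$ with the same initial and terminal vertices as $v$. In
particular, $\CI(B_2)$ is in $\PP$.
\end{lemma}

\begin{proof}
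The assignments of the letters of $v$ that make $v$ nonzero correspond
to the maps from the vertices of $\Gamma(v)$ to $\{1,2\}$. If $u$
labels a path as stated, then $u$ and $v$ agree under all of them.
Suppose that it does not. If $u$ has a letter absent from $v$, assign
zero to that letter. Otherwise two consecutive edges of $u$ fail to
meet, or an end of $u$ differs from the corresponding end of $v$.
Sending the two vertices concerned to different points gives a nonzero
value of $v$ that differs from the value of $u$.
\end{proof}

\subsection{Cyclic polymorphisms}

Relational structures are finite and have finitely many relations. We
write $\bI\to\mathbb A$ if there is a homomorphism from $\bI$ to
$\mathbb A$. The problem $\CSP(\mathbb A)$ asks whether a given $\bI$
has this property. A structure is a \emph{core} if all its
endomorphisms are bijective. Every structure retracts onto a core,
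which has the same constraint satisfaction problem. A
\emph{polymorphism} of $\bC$ is a homomorphism $f:\bC^p\to\bC$. We call
it \emph{cyclic} if it satisfies
\[
 f(x,\ldots,x)=x,\qquad f(x_1,x_2,\ldots,x_p)=f(x_2,\ldots,x_p,x_1).
\]
The hardness theorem of Bulatov, Jeavons and Krokhin~\cite{BJK} and the
cyclic term theorem of Barto and Kozik~\cite{BK} together give the
following statement.

\begin{theorem}\label{thm:cyclic}
Let $\bC$ be a core and let $p$ be a prime greater than its
cardinality. If $\bC$ has no cyclic polymorphism of arity $p$, then
$\CSP(\bC)$ is $\NP$-complete.
\end{theorem}

\subsection{Programs over groups}\label{sec:programs}

A \emph{program} of length $\ell$ over a finite group $W$ is a product
of $\ell$ factors, each of which is an element of $W$ depending on at
most one Boolean variable. Given an accepting subset of $W$, it
computes the Boolean function that equals $1$ when the product lies in
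that subset. Let $\alpha_W(\ell)$ be the largest $k\ge0$ for which the
conjunction of $k$ variables is computed by a program of length at most
$\ell$. The \emph{weight} of a Boolean vector is its number of ones.
The next observation underlies the algorithms in~\cite{GR,BMMTT}.

\begin{lemma}\label{lem:weight}
If a program of length at most $\ell$ over $W$ accepts some vector,
then it accepts one of weight at most $\alpha_W(\ell)$.
\end{lemma}

\begin{proof}
Take an accepted vector of least weight and fix its zero coordinates.
The resulting program computes the conjunction of the other variables.
\end{proof}

Barrington, Straubing and Th\'erien~\cite{BST} proved that $\alpha_W$
is bounded if $W$ is nilpotent. We need this only for $p$-groups, and a
proof is given in Appendix~\ref{sec:pgroups}. Their \emph{AND-weakness
conjecture}, in the form used here, asserts that
\[
 \alpha_W(\ell)=(\log\ell)^{O(1)}
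\]
for every finite solvable group $W$. See Wei\ss~\cite[Section~3]{Weiss}
for a discussion of this form and of a stronger one that is false.

\section{Constraint problems attached to an inequality}\label{sec:csp}

We first show that a single word of polynomial length can impose any
number of fixed point conditions.

\begin{lemma}\label{lem:fixed}
From words $v,\ell_1,\ldots,\ell_r$ one can construct in polynomial
time a word $\varepsilon$ with the following property. For every
assignment $\psi$ into $S$, the element $\psi(\varepsilon)$ is the
greatest idempotent $e$ such that
\begin{equation}\label{eq:fixed}
 e\le\psi(vv^{-1}),\qquad e\cdot\psi(\ell_j)=e\quad(1\le j\le r).
\end{equation}
\end{lemma}

\begin{proof}
Define
\[
 \varepsilon_0=vv^{-1},\qquad
 \varepsilon_{i+1}=\varepsilon_i\prod_{j=1}^r
        \ell_j\varepsilon_i\ell_j^{-1},\qquad
 \varepsilon=\varepsilon_{|S|}.
\]
The lengths satisfy
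$|\varepsilon_{i+1}|=(r+1)|\varepsilon_i|+2\sum_j|\ell_j|$. As $S$ is
fixed, $\varepsilon$ has polynomial length.

Put $e_i=\psi(\varepsilon_i)$ and $s_j=\psi(\ell_j)$. The $e_i$ form a
descending sequence of idempotents, each of which determines the next.
The sequence is therefore constant from $e=e_{|S|}$ onwards. It follows
that $e\le s_jes_j^{-1}\le s_js_j^{-1}$. Thus $e\cdot s_j$ is defined,
and
\[
 e\cdot s_j\le s_j^{-1}s_j\,e\,s_j^{-1}s_j\le e.
\]
By~\eqref{eq:stable}, $e$ satisfies~\eqref{eq:fixed}. If $e'$ also
satisfies~\eqref{eq:fixed} and $e'\le e_i$, then
$e'=s_je's_j^{-1}\le s_je_is_j^{-1}$ for all $j$, so $e'\le e_{i+1}$.
Induction gives $e'\le e$.
\end{proof}

Fix an inequality $v\le u$ that fails in $S$. To each counterexample
$c=(\varphi,e)$ we attach a structure $\bS_c$. Its universe is the
disjoint union of $O(e)$ and $S$, whose members are called
\emph{points} and \emph{labels}, respectively. It has the ternary
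relation
\[
 R=\{(\lambda,s,\mu)\in O(e)\times S\times O(e):\lambda\cdot s=\mu\}.
\]
It also has a unary relation $R_0$ consisting of the point $e$ and, for
each letter $x$ of the inequality, a unary relation $R_x$ consisting of
the label $\varphi(x)$.

Call $c$ \emph{maximal} if $\bS_c\to\bS_{c'}$ implies
$\bS_{c'}\to\bS_c$ for every counterexample $c'$ to the same
inequality. There are finitely many counterexamples, so a maximal one
exists.

\begin{proposition}\label{prop:reduction}
If $c$ is maximal, then $\CSP(\bS_c)$ reduces in polynomial time to the
complement of $\CI(S)$.
\end{proposition}

\begin{proof}
Write $c=(\varphi,e)$ and let $\bI$ be an instance. In the disjoint
union of $\bI$ and $\bS_c$, identify any two elements that lie in the
same unary relation, and call the quotient $\bJ$. For every
counterexample $c'$, the unary relations of $\bS_{c'}$ are singletons,
so
\begin{equation}\label{eq:amalgam}
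 \bJ\to\bS_{c'}\quad\Longleftrightarrow\quad
 \bI\to\bS_{c'}\ \text{ and }\ \bS_c\to\bS_{c'}.
\end{equation}
Let $o$ and $\hat x$ be the unique members of $R_0$ and $R_x$ in $\bJ$.
The \emph{vertices} of $\bJ$ are $o$ and the first and third entries of
its triples. Its \emph{letters} are the elements $\hat x$ and the
middle entries of its triples. An element of neither kind occurs in no
relation and may be discarded. If some element is of both kinds, then
$\bI\not\to\bS_c$ by~\eqref{eq:amalgam}, and we output the identity
$x\approx x$.

Otherwise introduce a new letter $t_a$ for each vertex $a$, and let
$\ell_1,\ldots,\ell_r$ be the words
\[
 t_o\qquad\text{and}\qquad
 t_a\,y\,t_b^{-1}\quad\text{for the triples $(a,y,b)$ of $\bJ$}.
\]
Obtain $\hat u,\hat v$ from $u,v$ by the substitution $x\mapsto\hat x$.
Apply Lemma~\ref{lem:fixed} to $\hat v,\ell_1,\ldots,\ell_r$, and
output
\begin{equation}\label{eq:output}
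 \varepsilon\hat v\approx\varepsilon\hat u.
\end{equation}

Suppose that $\bI\to\bS_c$, and take a homomorphism $\xi:\bJ\to\bS_c$.
Put $\psi(y)=\xi(y)$ for the letters of $\bJ$. Since $\xi(a)\in O(e)$,
we can choose $\psi(t_a)$ with $e\cdot\psi(t_a)=\xi(a)$. Then every
$\psi(\ell_j)$ fixes $e$, while $\psi(\hat v)=\varphi(v)$ and
$\psi(\hat u)=\varphi(u)$. Hence $e\le\psi(\varepsilon)$. Multiplying
the two sides of~\eqref{eq:output} on the left by $e$ gives the
distinct elements $e\varphi(v)$ and $e\varphi(u)$. So the identity
fails.

Conversely, suppose that it fails under an assignment $\psi$. Put
$e'=\psi(\varepsilon)$ and $\varphi'(x)=\psi(\hat x)$. Then
$c'=(\varphi',e')$ is a counterexample to $v\le u$. Every
$\psi(\ell_j)$ fixes $e'$. Consequently $e'\cdot\psi(t_a)$ is defined
for each vertex $a$, it equals $e'$ for $a=o$, and
\[
 (e'\cdot\psi(t_a))\cdot\psi(y)=e'\cdot\psi(t_b)
\]
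for every triple $(a,y,b)$. Thus $a\mapsto e'\cdot\psi(t_a)$ and
$y\mapsto\psi(y)$ define a homomorphism $\bJ\to\bS_{c'}$.
By~\eqref{eq:amalgam} and maximality, $\bI\to\bS_{c'}\to\bS_c$.
\end{proof}

\section{Actions with a cyclic polymorphism}\label{sec:cyclic}

\begin{theorem}\label{thm:structure}
Let $c=(\varphi,e)$ be a counterexample to $v\le u$, and let $\rho$
retract $\bS_c$ onto a core $\bC$. Suppose that $\bC$ has a cyclic
polymorphism $f$ whose arity $p$ is a prime greater than the
cardinality of $\bC$. Then $v\le u$ fails in a member of $\DD(S)$.
\end{theorem}

We keep these hypotheses throughout the section. Let $\Lambda$ and $L$
be the sets of points and labels in $\bC$, and let $T$ be the inverse
subsemigroup generated by $L$. The unary relations ensure that
$e\in\Lambda$ and that every $\varphi(x)$ belongs to $L$.

The set $\Lambda$ is invariant under $T$. Indeed, if $s\in L$ and
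$\lambda\cdot s=\mu$ in $O(e)$, then $\rho(\lambda)\cdot s=\rho(\mu)$.
As $s$ acts by a partial bijection, $\rho$ fixes $\lambda$ exactly when
it fixes $\mu$. Moreover, for arbitrary $s\in S$ and
$\lambda,\mu\in\Lambda$,
\begin{equation}\label{eq:retract}
 \lambda\cdot s=\mu\quad\Longrightarrow\quad
 \rho(s)\in L\ \text{ and }\ \lambda\cdot\rho(s)=\mu.
\end{equation}
In particular, any point of $\Lambda$ is taken to any other by some
member of $L$. Since $f$ preserves $R$, we have
\begin{equation}\label{eq:rule}
 f(\lambda_1,\ldots,\lambda_p)\cdot f(s_1,\ldots,s_p)
 =f(\lambda_1\cdot s_1,\ldots,\lambda_p\cdot s_p)
\end{equation}
whenever $\lambda_j\in\Lambda$, $s_j\in L$ and all $\lambda_j\cdot s_j$
are defined. Here $f(\lambda_1,\ldots,\lambda_p)\in\Lambda$ and
$f(s_1,\ldots,s_p)\in L$.

Call a nonempty subset of $\Lambda$ \emph{bounded} if it lies in the
domain of some $s\in S$. A \emph{block} is a maximal bounded subset.
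Applying~\eqref{eq:retract} to $ss^{-1}$, we choose for each block $U$
a label $i_U\in L$ that fixes $U$ pointwise.

\begin{lemma}\label{lem:blocks}
Every block $U$ carries an abelian group structure such that each
translation of $U$ is induced by an element of $T$ and
\begin{equation}\label{eq:mean}
 f(\mu_1,\ldots,\mu_p)=p^{-1}(\mu_1+\cdots+\mu_p)
 \qquad(\mu_1,\ldots,\mu_p\in U).
\end{equation}
The blocks partition $\Lambda$.
\end{lemma}

\begin{proof}
\textbf{Step 1.} Changing one argument.
Fix $o\in U$. For $\mu\in U$, choose $a_\mu\in L$ with
$o\cdot a_\mu=\mu$ and put
\[
 \sigma_\mu=f(a_\mu,i_U,\ldots,i_U).
\]
By cyclicity, the position of $a_\mu$ in this expression is immaterial.
Take a tuple over $U$ with an entry $o$. By~\eqref{eq:rule}, applying
$\sigma_\mu$ to its image under $f$ has the effect of replacing that
entry by $\mu$. Starting from $o=f(o,\ldots,o)$, we obtain
\begin{equation}\label{eq:fill}
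 o\cdot\sigma_{\mu_1}\cdots\sigma_{\mu_k}
 =f(\mu_1,\ldots,\mu_k,o,\ldots,o)\qquad(0\le k\le p).
\end{equation}
The $k$ entries can be replaced in any order. Hence the left side does
not depend on the order of its factors.

\smallskip\noindent
\textbf{Step 2.} The group structure.
Let $\Delta_k\subseteq\Lambda$ consist of the points
in~\eqref{eq:fill} for a given $k$. These sets increase with $k$, so
$\Delta_k=\Delta_{k+1}$ for some $k\le|\Lambda|-1$. Each $\sigma_\mu$
is defined on $\Delta=\Delta_k$ and maps it into itself, and therefore
permutes it. Since $k+2\le p$, Step~1 shows that these permutations
commute. They generate a transitive abelian permutation group, which
is necessarily regular. So $\Delta$ is an abelian group with zero $o$,
and the products of the $\sigma_\mu$ induce exactly its translations.

For $\mu\in U$ we have
$\mu=f(\mu,\ldots,\mu)=o\cdot\sigma_\mu^p\in\Delta$. The set $\Delta$
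is bounded, so $\Delta=U$ by maximality. The same equation shows that
$\sigma_\mu$ translates by $p^{-1}\mu$; division by $p$ is possible
because $p$ is a prime greater than $|U|$. Now~\eqref{eq:mean} is the
case $k=p$ of~\eqref{eq:fill}.

\smallskip\noindent
\textbf{Step 3.} Distinct blocks are disjoint.
Let $\lambda\in U\cap U'$. The label $f(i_U,i_{U'},\ldots,i_{U'})$
fixes all the points
\[
 f(\mu,\lambda,\ldots,\lambda)\quad(\mu\in U),\qquad
 f(\lambda,\mu',\lambda,\ldots,\lambda)\quad(\mu'\in U').
\]
By~\eqref{eq:mean} for $U$ and for $U'$, these points exhaust
$U\cup U'$. The union is thus bounded, and $U=U'$. Finally, singletons
are bounded, so the blocks cover $\Lambda$.
\end{proof}

Fix such a group structure on each block.

\begin{lemma}\label{lem:cosets}
Suppose that $t\in T$ induces a nonempty map on $\Lambda$. The graph of
this map is a coset in $U\times U'$ for some blocks $U,U'$. If $U=U'$,
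the map is a restriction of a translation.
\end{lemma}

\begin{proof}
The domain and the range are bounded, so each lies in one block. First
let $t\in L$, and let $Q\subseteq U\times U'$ be the graph. Since
$f(t,\ldots,t)=t$, equations~\eqref{eq:rule} and~\eqref{eq:mean} show
that $Q$ is closed under the operation $p^{-1}(q_1+\cdots+q_p)$. The
same holds for a translate $Q_0$ of $Q$ that contains zero. Division by
$p$ maps $Q_0$ injectively into itself, so $pQ_0=Q_0$. For
$q,q'\in Q_0$ we have $p^{-1}(q+q')\in Q_0$, and hence $q+q'\in Q_0$.
Thus $Q_0$ is a subgroup. Converses and nonempty composites of
relations that are cosets are again cosets. The first assertion
therefore extends from $L$ to $T$.

Now let $U=U'$ and put $s=f(\rho(t),i_U,\ldots,i_U)$. For $\lambda\in U$
in the domain of $t$, apply~\eqref{eq:rule} to the tuple
$(\lambda,-\lambda,0,\ldots,0)$. With~\eqref{eq:retract}, this gives
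\[
 0\cdot s=p^{-1}(\lambda\cdot t-\lambda).
\]
So $\lambda\cdot t-\lambda$ is independent of $\lambda$.
\end{proof}

\begin{lemma}\label{lem:embed}
Let $U_0$ be a block of largest cardinality. For every block $U$ there
is $c_U\in T$ whose domain in $\Lambda$ is $U$ and whose range in
$\Lambda$ lies in $U_0$.
\end{lemma}

\begin{proof}
Choose $o\in U_0$, $o'\in U$, and $a,b\in L$ with $o\cdot a=o'$ and
$o'\cdot b=o$. The set $f(U_0\times U^{p-1})$ is fixed pointwise by
$f(i_{U_0},i_U,\ldots,i_U)$, so it lies in a block $U''$. Put
\[
 s=f(i_{U_0},a,\ldots,a),\qquad s'=f(b,i_U,\ldots,i_U).
\]
By~\eqref{eq:rule} and~\eqref{eq:mean}, $s$ maps
$U_0=f(U_0\times\{o\}^{p-1})$ into $U''$. It maps $U_0$ onto $U''$ by
the choice of $U_0$. Likewise $s'$ maps $U=f(\{o'\}\times U^{p-1})$
into $U''$. Take $c_U=s's^{-1}$. Its domain in $\Lambda$ is bounded and
contains $U$, so it equals $U$.
\end{proof}

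\begin{proof}[Proof of Theorem~\ref{thm:structure}]
With $\pi(a)=a^{-1}a$, put $\Omega=\pi^{-1}(\Lambda)$ and
$\Omega_0=\pi^{-1}(U_0)$. The semigroup $T$ acts on $\Omega$ by $*$.
Let $T_0$ consist of the elements of $T$ whose domain and range in
$\Lambda$ are contained in $U_0$. This is an inverse subsemigroup. Let
$M$ be its image under the action on $\Omega_0$.
Equation~\eqref{eq:projection} and Lemma~\ref{lem:cosets} give~(A1) for
$\pi:\Omega_0\to U_0$, and Lemma~\ref{lem:blocks} gives~(A2). Hence
$M\in\DD(S)$.

Regard $e$ as an element of $\Omega$. Since $c$ is a counterexample,
\begin{equation}\label{eq:failure}
 e*\varphi(v)\text{ is defined, and }
 e*\varphi(u)\text{ is undefined or different from it.}
\end{equation}
If $U_0$ is the only block, then $T_0=T$ and the inequality fails in
$M$.

Suppose that there is a block $U\ne U_0$. The map induced by $c_U$ on
$\Lambda$ is nonempty and has disjoint domain and range, so it
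generates a copy of $B_2$. Thus $B_2\in\DD(S)$, and we may assume that
$v\le u$ holds in $B_2$. By Lemma~\ref{lem:brandt}, $u$ and $v$ label
paths in $\Gamma(v)$ with the same ends.

Since $e\cdot\varphi(v)$ is defined, each letter $x$ of $v$ induces a
nonempty map on $\Lambda$, say from the block $U_x$ to the block
$U'_x$. Attach these blocks to the two endpoints of the edge $x$. For
the same reason, endpoints that are identified in $\Gamma(v)$ receive
the same block. Define
\[
 \psi(x)=c_{U_x}^{-1}\,\varphi(x)\,c_{U'_x}\in T_0.
\]
For any block $U$, the idempotent $c_Uc_U^{-1}$ acts on $\Omega$ as the
identity map of $\pi^{-1}(U)$. The inserted factors therefore cancel
along a path. If $U$ and $U'$ are the blocks at the two ends of $v$,
then $\psi(v)$ and $\psi(u)$ act on $\Omega$ as
\[
 c_U^{-1}\varphi(v)c_{U'}\qquad\text{and}\qquad
 c_U^{-1}\varphi(u)c_{U'}.
\]
By~\eqref{eq:failure}, the first map is defined at
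$e*c_U\in\Omega_0$ and the second does not agree with it there. So
$v\le u$ fails in $M$.
\end{proof}

\section{Identities of affine monoids}\label{sec:affine}

Let $M$ be affine over $\pi:\Omega\to A$, and let $H$ be the group of
permutations in $M$. Then $\tau:H\to A$ is an onto homomorphism.
Applying~(A1) to $s$ and $s^{-1}$ shows that each $s\in M$ maps every
fibre of $\pi$ in its domain onto a fibre. Put $F=\pi^{-1}(0)$, and let
$M_0$ be the inverse submonoid of elements that map $F$ onto $F$. Their
restrictions to $F$ form a group $G$. It divides $M$, and so it is a
homomorphic image of a subgroup of $M$.

Two onto homomorphisms $\gamma:G\to G'$ and $\eta:H\to H'$ are
\emph{compatible} if the following conditions hold.
\begin{enumerate}[({C}1)]
\item For $h\in H$ with $\tau(h)=0$, the element $\gamma(h|_F)$ depends
only on $\eta(h)$.
\item For each fixed nonempty $s\in M$ with $\tau(s)=0$, and for
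$h\in H$ with $\tau(h)\in C(s)$, the element $\gamma(hsh^{-1}|_F)$
depends only on $\eta(h)$.
\end{enumerate}
The identity maps of $G$ and $H$ are always compatible.

\begin{lemma}\label{lem:sylow}
Suppose that the subgroups of $M$ are nilpotent. For every prime $p$,
the projections of $G$ and $H$ onto their Sylow $p$-subgroups are
compatible.
\end{lemma}

\begin{proof}
These projections send an element to its $p$-part, and group
homomorphisms preserve $p$-parts. This gives~(C1).

For~(C2), let $h,h'$ have the same $p$-part and have translations in
$C(s)$. Then $k=h^{-1}h'$ has order prime to $p$. Its translation is a
difference of two members of the coset $C(s)$, so $k$ permutes
$\dom s$. The elements of $M$ with domain and range $\dom s$ form a
subgroup $H_s$, which contains both $s$ and the restriction
$ss^{-1}k$ of $k$. As $H_s$ is nilpotent, this restriction commutes
with the $p$-part $s_p$ of $s$. Hence $h's_ph'^{-1}=hs_ph^{-1}$. The
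restrictions of the two sides to $F$ are the $p$-parts of
$h'sh'^{-1}|_F$ and $hsh^{-1}|_F$.
\end{proof}

Consider an input inequality $v\le u$ with set of letters $X$. Put
$w=vu^{-1}$ and let $n$ be the length of $w$. The inequality fails
exactly when, under some assignment, a point in the domain of $v$ is
not fixed by $w$. After conjugating the assignment by a member of $H$,
we may take this point in $F$. Thus the inequality fails if and only if
some assignment $\varphi:X\to M$ satisfies one of the conditions
\begin{align}
 &F\subseteq\dom\varphi(v)\quad\text{and}\quad\varphi(w)\notin M_0,
                                                   \label{eq:first}\\
 &\varphi(w)\in M_0\quad\text{and}\quad\varphi(w)|_F\ne1.
                                                   \label{eq:second}
\end{align}
A letter $x$ is \emph{singular} for $\varphi$ if $\varphi(x)\notin H$.

\begin{lemma}\label{lem:singular}
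Let $\gamma:G\to G'$ be an onto homomorphism.
\begin{enumerate}[$(1)$]
\item If some assignment satisfies~\eqref{eq:first}, then one with at
most one singular letter does.
\item If some assignment satisfies $\varphi(w)\in M_0$ and
$\gamma(\varphi(w)|_F)\ne1$, then one with at most $\alpha_{G'}(n)$
singular letters does.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\varphi$ be the given assignment. For each $x$ choose $h_x\in H$
with the same translation as $\varphi(x)$, taking $h_x=1$ if
$\varphi(x)$ is empty. For $Y\subseteq X$, let $\varphi_Y$ agree with
$\varphi$ on $Y$ and send every other letter $x$ to $h_x$. A prefix of
$w$ that is defined on $F$ under $\varphi$ remains so under
$\varphi_Y$, and it carries $F$ onto the same fibre.

For~(1), take $Y=\varnothing$ if $\varphi(w)$ is defined on $F$.
Otherwise take $Y=\{y\}$, where $y$ or $y^{-1}$ ends the shortest
prefix of $w$ that is not defined on $F$.

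For~(2), write $w=x_1^{\delta_1}\cdots x_n^{\delta_n}$ with
$\delta_j=\pm1$. Choose $k_j\in H$ with the same translation as the
value of the prefix of length $j$, taking $k_0=k_n=1$. Then
\[
 \varphi_Y(w)|_F=\prod_{j=1}^n
   \bigl(k_{j-1}\,\varphi_Y(x_j)^{\delta_j}\,k_j^{-1}\bigr)\big|_F.
\]
The $j$th factor lies in $G$ and depends only on whether $x_j\in Y$.
Applying $\gamma$ gives a program of length $n$ over $G'$, and
Lemma~\ref{lem:weight} provides the required $Y$.
\end{proof}

Now fix $Y\subseteq X$ and $\sigma:Y\to M$, and put $Z=X\setminus Y$.
For $\mathbf h=(h_x)\in H^Z$, let $\varphi_{\mathbf h}$ extend $\sigma$
by $x\mapsto h_x$. Define
\[
 D_v=\{\mathbf h:F\subseteq\dom\varphi_{\mathbf h}(v)\},\qquad
 D_w=\{\mathbf h:\varphi_{\mathbf h}(w)\in M_0\}.
\]
Then $D_w\subseteq D_v$, and $\varphi_{\mathbf h}$
satisfies~\eqref{eq:first} exactly when $\mathbf h\in D_v\setminus D_w$.

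\begin{lemma}\label{lem:linear}
There is a constant $\kappa\ge1$, depending only on $M$, for which the
following hold.
\begin{enumerate}[$(1)$]
\item One can decide in polynomial time whether $D_v=D_w$ and whether
$D_w$ is empty. If it is not empty, one can compute in polynomial time
$\mathbf b_0,\ldots,\mathbf b_N\in H^Z$ such that $D_w$ is the set of
products
\[
 \mathbf h(z)=\mathbf b_0\mathbf b_1^{z_1}\cdots\mathbf b_N^{z_N}
 \qquad(z\in\{0,1\}^N).
\]
\item In the latter case, if $\gamma:G\to G'$ and $\eta:H\to H'$ are
compatible, then the vectors $z$ with
$\gamma(\varphi_{\mathbf h(z)}(w)|_F)\ne1$ are those accepted by a
program of length at most $n^\kappa$ over the wreath product
$G'\wr H'$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $v$ or $w$ contains a letter whose value under $\sigma$ is empty,
then the corresponding set is empty. Otherwise, the sum of the
translations along any prefix is a constant plus an integer linear
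combination of the unknowns $\tau(h_x)$. The word is defined on $F$ if
and only if, for each occurrence of $y^{\pm1}$ with $y\in Y$, the sum
along the preceding prefix lies in the coset $C(\sigma(y)^{\pm1})$.
Membership in $D_w$ also requires the total sum to be zero.

Thus $D_v$ and $D_w$ are the full preimages in $H^Z$ of the solution
sets in $A^Z$ of two systems of linear congruences. By means of the
Smith normal form~\cite{KB}, one can decide solvability in polynomial
time, and find a particular solution together with generators for the
solutions of the homogeneous system. Substituting these into the other
system decides equality. For $D_w$, let $\mathbf b_0$ lift a particular
solution. Follow it by a lift of each generator, repeated $|A|$ times,
and then by all tuples that have one coordinate in $\ker\tau\le H$ and
all other coordinates $1$. This sequence satisfies~(1).

For~(2), write the value of the $i$th occurrence in $w$ of a letter
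from $Y$, or of its inverse, as $s_ik_i$. Here $k_i\in H$ and
$\tau(s_i)=0$. Moving all the factors from $H$ to the right gives
\begin{equation}\label{eq:collect}
 \varphi_{\mathbf h}(w)
   =(g_1s_1g_1^{-1})\cdots(g_rs_rg_r^{-1})\,g_{r+1},
\end{equation}
where $g_i$ is the product of the factors $h_x^{\pm1}$ and $k_j$ that
precede $s_i$, and $g_{r+1}$ is the product of all of them. For
$\mathbf h\in D_w$ we have $\tau(g_i)\in C(s_i)$ for $i\le r$, and
$\tau(g_{r+1})=0$. Compatibility gives functions $\theta_i:H'\to G'$,
independent of $\mathbf h\in D_w$, such that
\[
 \gamma(\varphi_{\mathbf h}(w)|_F)
   =\prod_{i=1}^{r+1}\theta_i(\eta(g_i)).
\]
Realize $G'\wr H'$ as the semidirect product of the group of functions
$H'\to G'$ by $H'$, with $(k\theta k^{-1})(l)=\theta(lk)$. The last
product is then the value at $1$ of the function
\[
 \prod_{i=1}^{r+1}\eta(g_i)\,\theta_i\,\eta(g_i)^{-1}.
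\]
Substituting $\mathbf h=\mathbf h(z)$ turns this expression into a
program of length $O(n^2(N+1))$, and $N$ is polynomial in $n$. Its
accepting set consists of the functions that are nontrivial at $1$.
\end{proof}

\begin{proposition}\label{prop:algorithm}
If the subgroups of an affine monoid $M$ are nilpotent, then $\CI(M)$
is in $\PP$. If they are solvable and the AND-weakness conjecture
holds, then $\CI(M)$ is decidable in quasipolynomial time.
\end{proposition}

\begin{proof}
In the nilpotent case, use the compatible pairs of
Lemma~\ref{lem:sylow} for the primes dividing $|G|$. Each associated
group $W=G'\wr H'$ has prime power order. In the solvable case, use the
pair of identity maps, for which $W=G\wr H$ is solvable. In both cases,
every nontrivial element of $G$ has a nontrivial image under one of the
maps $\gamma$. Choose $d\ge1$ bounding $\alpha_W(n^\kappa)$ for these
groups $W$. By Lemma~\ref{lem:pgroups}, $d$ can be constant in the
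first case. In the second it can be a fixed polynomial in $\log n$.
Since $G'$ embeds in $W$, we also have $\alpha_{G'}(n)\le d$.

Run through all $Y\subseteq X$ with $|Y|\le d$ and all
$\sigma:Y\to M$. Reject the inequality if $D_v\ne D_w$. If $D_w$ is
nonempty, evaluate $\varphi_{\mathbf h(z)}(w)|_F$ for every $z$ of
weight at most $d$, and reject if some value is nontrivial. Accept if
no rejection occurs. The running time is $n^{O(d)}$.

A rejection implies that~\eqref{eq:first} or~\eqref{eq:second} can be
satisfied. Conversely, if~\eqref{eq:first} can be satisfied, then
Lemma~\ref{lem:singular}(1) gives a choice of $Y,\sigma$ with
$D_v\ne D_w$. If~\eqref{eq:second} holds for some $\varphi$, choose
$\gamma$ with $\gamma(\varphi(w)|_F)\ne1$. By
Lemma~\ref{lem:singular}(2), the program of Lemma~\ref{lem:linear}(2)
accepts some vector for one of our choices of $Y,\sigma$. By
Lemma~\ref{lem:weight}, it accepts a vector of weight at most $d$. The
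algorithm therefore rejects.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:signature}, we may allow inverses in the input.

Suppose that $S$ is not of affine type. Then some inequality holds in
every member of $\DD(S)$ and fails in $S$. Take a maximal
counterexample $c$ to it, a core $\bC$ onto which $\bS_c$ retracts, and
a prime $p$ greater than the cardinality of $\bC$. By
Theorem~\ref{thm:structure}, $\bC$ has no cyclic polymorphism of arity
$p$. So $\CSP(\bS_c)$ is $\NP$-complete by Theorem~\ref{thm:cyclic}.
Proposition~\ref{prop:reduction} now shows that $\CI(S)$ is
$\coNP$-hard, and hence $\coNP$-complete. This proves~(1).

Suppose that $S$ is of affine type. An identity then holds in $S$
exactly when it holds in each of the finitely many members of
$\DD(S)$. Their subgroups are homomorphic images of subgroups of $S$,
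and so inherit nilpotency or solvability. Parts~(2) and~(3) follow from
Lemma~\ref{lem:brandt} and Proposition~\ref{prop:algorithm}.
\end{proof}

\section{Further consequences}\label{sec:further}

\subsection{Combinatorial inverse semigroups}

A semigroup is \emph{combinatorial} if its subgroups are trivial.

\begin{corollary}\label{cor:combinatorial}
Let $S$ be a finite combinatorial inverse semigroup. Then $\CI(S)$ is
in $\PP$ if $S\in\Var(B_2)$, and is $\coNP$-complete otherwise. In
particular, it is $\coNP$-complete if $S$ is a monoid and not a
semilattice.
\end{corollary}

\begin{proof}
In a combinatorial affine monoid, $H$ and $A$ are trivial. Such a
monoid is therefore trivial or isomorphic to $K_1$. Hence, if $S$ is of
affine type, it lies in $\Var(B_2)$.

Conversely, let $S\in\Var(B_2)$. A nontrivial semilattice contains
$K_1$ and lies in $\Var(K_1)$, so all semilattices are of affine type.
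If $S$ is not a semilattice, some $s\in S$ has $ss^{-1}\ne s^{-1}s$.
By~\eqref{eq:stable}, $s$ induces on $O(ss^{-1})$ the map of rank one
that takes $ss^{-1}$ to $s^{-1}s$. So $B_2$ divides $S$, and $S$ is of
affine type. Theorem~\ref{thm:main} gives the first assertion.

In $B_2$ every value of $y^2xy^2$ is idempotent. Setting $y=1$ shows
that a monoid in $\Var(B_2)$ is a semilattice.
\end{proof}

\subsection{Abelian subgroups}

\begin{corollary}\label{cor:abelian}
Let $S$ be a finite inverse semigroup with abelian subgroups. If
$\Var(S)$ is generated by a finite abelian group together with a
finite, possibly empty, subset of $\{B_2,K_1,K_2,\ldots\}$, then
$\CI(S)$ is in $\PP$. Otherwise it is $\coNP$-complete.
\end{corollary}

\begin{proof}
Lemma~\ref{lem:brandt} and Proposition~\ref{prop:algorithm} give the
first assertion. For the second, by Theorem~\ref{thm:main}(1), it
suffices to prove the following claim. If $v\le u$ fails in an affine
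monoid $M$ with abelian subgroups, then it fails in a divisor of $M$
that is an abelian group or one of the $K_m$. We use the notation of
Section~\ref{sec:affine}, and may assume that $w\approx1$ holds in $H$
and $G$, and hence in $A$.

We first exclude~\eqref{eq:second}. Let $\varphi(w)\in M_0$, and write
$\varphi(x)=s_xh_x$ with $h_x\in H$ and $\tau(s_x)=0$. Collect the
factors as in~\eqref{eq:collect}. The last factor is a value of $w$ in
$H$, so it is trivial. An occurrence of $x^{\pm1}$ contributes
$gs_x^{\pm1}g^{-1}$ for some $g\in H$ with $\tau(g)\in C(s_x)$. The
group $H_{s_x}$ is abelian, so the argument of Lemma~\ref{lem:sylow}
shows that $gs_xg^{-1}|_F$ is independent of such $g$. Therefore
$\varphi(w)|_F$ is a value of $w$ in $G$, and is trivial.

By Lemma~\ref{lem:singular}(1), some $\varphi$ with at most one
singular letter satisfies~\eqref{eq:first}. If $\varphi(w)$ were
defined on $F$, its translation would be zero and it would lie in
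$M_0$. So $w$ breaks down at an occurrence of $y^{\pm1}$, where $y$ is
the singular letter. If $\varphi(y)$ is empty, then $y$ occurs in $u$
but not in $v$, and the inequality fails in the submonoid
$\{1,\varnothing\}\cong K_1$.

Otherwise let $C(\varphi(y))$ be a coset of the subgroup $A'$. The
occurrence in question is reached in the fibre over some $a$ outside
the coset $C=C(\varphi(y)^{\pm1})$ of $A'$. Choose an onto homomorphism
$\chi:A\to\ZZ_m$ that vanishes on $A'$ and has $\chi(a)\notin\chi(C)$.
Assign to each letter $x$ the translation by $\chi(\tau(\varphi(x)))$,
restricted when $x=y$ to the single point $\chi(C(\varphi(y)))$. Then
$v$ is defined at $0$ and $w$ is not, so the inequality fails in $K_m$.

It remains to see that $K_m$ divides $M$. The group $A/A'$ has an
element of order $m\ge2$, which is the image of $\tau(h)$ for some
$h\in H$. The elements $h$ and $\varphi(yy^{-1})$ act on the $h$-orbit
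of $C(\varphi(y))$ in $A/A'$ as an $m$-cycle and an idempotent of rank
one. These two maps generate a copy of $K_m$.
\end{proof}

For nilpotent subgroups, further affine monoids are needed. Let
$\Omega=\ZZ_4\times\{1,2\}$, with $\pi$ the first projection. Let $x$
add $1$ to the first coordinate. Let $y$ have domain
$\pi^{-1}(\{0,2\})$, interchange the two points over $0$, and fix those
over $2$. These maps generate an affine monoid $M$ whose subgroups
embed in $\ZZ_4$ or in the dihedral group of order $8$. Squares are
therefore central in every group in $\Var(M)$. The word
$x^2yx^{-2}y^{-1}$ takes only idempotent values in such groups, in
$B_2$, and in every $K_m$. Its value at the given generators is not
idempotent.

\subsection{Recognizing affine type}

\begin{proposition}\label{prop:decidable}
It is decidable whether a given finite inverse semigroup is of affine
type.
\end{proposition}

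\begin{proof}
Let $M$ be affine over $\pi:\Omega\to A$. Each orbit of $M$ has at most
$|M|$ points and maps onto $A$ by~(A2). The action remains faithful on
some nonempty union of at most $|M|^2$ orbits, and it is still affine
there. So we may assume that $|\Omega|\le|M|^3$, and a finite search
determines whether $M$ is affine. Hence $\DD(S)$ is computable.
Membership of a finite algebra in the variety generated by finitely
many given finite algebras is decidable, since the relevant relatively
free algebra is finite and computable.
\end{proof}

\appendix
\section{Programs over \texorpdfstring{$p$}{p}-groups}\label{sec:pgroups}

The following special case of the theorem of Barrington, Straubing and
Th\'erien~\cite{BST} has a short proof.

\begin{lemma}\label{lem:pgroups}
If $W$ is a finite $p$-group, then the function $\alpha_W$ is bounded.
\end{lemma}

\begin{proof}
The augmentation ideal $I$ of the group algebra $\mathbb F_p[W]$ is
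nilpotent, say $I^q=0$. A factor of a program that equals $a$ for $z=0$
and $b$ for $z=1$ can be written as $a+z(b-a)$, where $b-a\in I$. On
expanding the product, we see that the value of the program is a
polynomial of degree less than $q$ with coefficients in
$\mathbb F_p[W]$. Apply the linear functional that is $1$ on the
accepting elements and $0$ on the other elements of $W$. The computed
function is then represented on Boolean vectors by a polynomial over
$\mathbb F_p$ of degree less than $q$, which may be taken multilinear.
The only multilinear polynomial representing the conjunction of $k$
variables is $z_1\cdots z_k$. Hence $\alpha_W(\ell)<q$ for all $\ell$.
\end{proof}

\end{document}
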